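\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A Direct Proof of the Capacity Approximation for Gaussian Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a source communicates with a destination through an arbitrary network of Gaussian relays. Kolte, \"Ozg\"ur and El~Gamal bounded the gap between the capacity of this network and the cutset bound in terms of the number of antennas and the degrees of freedom of the minimum cut. Their proof evaluates the noisy network coding theorem, which carries most of the difficulty.

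We prove the same bound, with the same constants, without appealing to any coding theorem. Each antenna rounds what it receives to the nearest point of a Poisson process, and each relay transmits a random function of its entire rounded history. The destination lists the histories that pass a distance test. The number of wrong histories then obeys a one-line recursion, valid for every topology. The proof needs no covering, Markov or joint typicality lemma, no auxiliary compression rates, no reduction to layered networks and no passage through finite alphabets.
\end{abstract}

\begin{IEEEkeywords}
Relay networks, gap to capacity, quantization, Poisson process, list decoding
\end{IEEEkeywords}

\section{Introduction}

Suppose that a message must cross a chain of $D$ Gaussian links, and that the relays quantize and re-encode their observations instead of decoding them. Fine quantization leaves the destination with many possible relay observations to sort through. Coarse quantization adds noise to every link. Kolte, \"Ozg\"ur and El~Gamal \cite{KOE} showed that the right balance loses only about $\log D$ in rate. Their main theorem quantifies this balance for every Gaussian relay network, and extends an observation made for diamond networks in \cite{CO,SWF}.

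The derivation in \cite{KOE} is short because it starts from the noisy network coding theorem of Lim, Kim, El~Gamal and Chung \cite{LKEC}. That theorem is proved for finite alphabets, using the covering, conditional typicality and joint typicality lemmas. Its proof introduces a compression rate for each relay and later eliminates these rates. The result must then be transferred to Gaussian channels with power constraints. The later derivations in \cite{HK,RV,LC} also rest on joint typicality. The arguments in \cite{ADT,OD} work directly with Gaussian signals, but they treat layered networks first and reach general networks by unfolding in time. They also lose a fixed constant per antenna, which is the loss that \cite{KOE} sets out to avoid.

This paper gives an elementary proof of the main theorem of \cite{KOE} that includes the coding argument. It rests on two choices. First, the quantizer is a homogeneous Poisson process. Its error is then exactly independent of its input, and all balls of a given radius contain the same expected number of quantization points, wherever a wrong hypothesis may place them. Second, a relay encodes its whole history. The set of nodes about which a hypothesis is wrong can then only grow. We give a hypothesis a weight that decreases geometrically with the size of this set, and show that the total weight of the wrong hypotheses contracts in each block.

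Several ingredients come from earlier work. Quantizing and mapping at random, and sorting errors by the cut formed by the nodes that can tell two messages apart, are due to Avestimehr, Diggavi and Tse \cite{ADT}, building on \cite{ACLY}. Relays that remember all earlier blocks appear in time-unfolding arguments \cite{ADT,KRV}, and our weight does the job of the comparison between steady and wiggling cuts in \cite{ADT}. We repeat one message over many blocks, as in \cite{LKEC}. Decoders that search over plausible relay observations are used in \cite{OD,DYAJH}. Poisson codebooks have been used for additive noise channels \cite{AB}, for channel simulation and one-shot coding \cite{LE,LA}, and for general acyclic networks \cite{LL}. The coarse quantization and the comparison of cuts in Section~\ref{sec:cuts} are those of \cite{KOE}. Our contribution is the combination that reduces the error analysis to Lemma~\ref{lem:step} and the recursion \eqref{eq:rec}. The rates themselves are not new.

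Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the result. Section~\ref{sec:line} sketches the idea on a line network, and Section~\ref{sec:proof} gives the proof. Two routine lemmas are proved in the appendices.

\section{Model and Preliminaries}\label{sec:model}

\subsection{General Model}

The network has a finite node set $\Nc$, which includes a source $s$ and a destination $d$. Node $i$ has $M_i$ transmit and $N_i$ receive antennas, with $N_s=M_d=0$. Put $M=\sum_iM_i$ and $N=\sum_iN_i$. At time $t$ node $i$ receives
\[
Y_i[t]=\sum_{j\ne i}\bH_{ij}X_j[t]+Z_i[t].
\]
The complex gain matrices $\bH_{ij}$ are fixed and arbitrary, so cycles are allowed. The noise entries are i.i.d.\ $\CN(0,\sigma^2)$, and each transmit antenna has average power at most $P$. After rescaling we take $\sigma^2=1$, so that $P$ stands for $P/\sigma^2$. A relay's input at time $t$ may depend only on what it received before time $t$.

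The capacity $C$ is the supremum of the rates at which $d$ can decode a message from $s$ with vanishing error probability. Logarithms are natural and rates are in nats. Our codes meet the power constraint in every realization, so the result holds whether or not the constraint is imposed only in expectation.

Let $\bH$ be the $N\times M$ matrix of all gains, with $\bH_{ii}=0$. A \emph{cut} is a set $\Omega\subset\Nc$ with $s\in\Omega$ and $d\notin\Omega$. We write $\bH_\Omega$ for the matrix of gains from the antennas in $\Omega$ to those in $\Omega^c$, and $k_\Omega$ for its number of rows. Signals over a block are matrices with one row per antenna. For these, a subscript $a$ selects the row of antenna $a$, and a subscript $\Omega$ selects the rows of the antennas in $\Omega$. The norm $\|\cdot\|$ is the Euclidean (Frobenius) norm.

\subsection{Background}

The classical cutset bound \cite{E81,EK} states that
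\begin{equation}\label{eq:cutset}
C\le\Cbar\triangleq\sup\,\min_{\Omega}\,I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c}),
\end{equation}
where the supremum is over joint input laws with $\EE|X_a|^2\le P$ at every antenna. We use it only for the upper bound on $C$.

A homogeneous Poisson process in $\mathbb{C}^n$ is a locally finite random set of points. Its law is invariant under translations and unitary maps. The number of its points in a ball is Poisson, with mean proportional to the volume of the ball, and hence to the $2n$th power of the radius. We need no other property of it.

\section{Main Result}\label{sec:main}

For $Q\ge0$ and a cut $\Omega$, let
\[
C_Q(\Omega)\triangleq\log\det\Big(I+\frac{P}{Q+1}\bH_\Omega\bH_\Omega^\dagger\Big).
\]
Let $\Omega_Q^*$ be any cut that minimizes $C_Q$, and let $d_Q^*$ be the rank of $\bH_{\Omega_Q^*}$. The following is Theorem~1 of \cite{KOE}.

\begin{theorem}\label{thm:main}
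For every $Q\ge0$,
\[
\Cbar\ge C\ge\Cbar-d_0^*\log\Big(1+\frac{M}{d_0^*}\Big)-\frac NQ-d_Q^*\log(Q+1).
\]
\end{theorem}

Here $0\log(1+M/0)$ is read as $0$. The lower bound is vacuous at $Q=0$, so we assume $Q>0$ from now on. The substance of the theorem lies in the next statement, which \cite{KOE} obtains from noisy network coding and which we prove from scratch.

\begin{theorem}\label{thm:code}
For every $Q>0$,
\[
C\ge\min_\Omega C_Q(\Omega)-N\log\Big(1+\frac1Q\Big).
\]
\end{theorem}

\section{Line Network}\label{sec:line}

This section is an informal preview and is not used in the proof. Take a line of single-antenna nodes $0,1,\dots,D$, with gain $h_i$ from node $i$ to node $i+1$. Transmission proceeds in blocks of length $n$. Each receiver rounds its block to a point set that has, on average, one point per ball of radius $\sqrt{nQ}$. The rounded block then lies at distance about $\sqrt{n(Q+1)}$ from the noiseless signal, and a ball of that radius holds about $(1+1/Q)^n$ points. So in each block, each hypothesis about the past splits into about $(1+1/Q)^{nD}$ new ones.

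A hypothesis with the wrong message is wrong about node $0$ and right about node $D$. Hence it is wrong about some node $i$ and right about node $i+1$. In the next block it assigns node $i$ a codeword independent of the true one. Either it now becomes wrong about node $i+1$ too, or this unrelated codeword happens to explain the true point at node $i+1$. The first event can occur only $D-1$ times in all, however many blocks we use. The second has probability about $(1+|h_i|^2P/(Q+1))^{-n}$. Comparing this decay with the rate of splitting gives Theorem~\ref{thm:code} for the line. With $Q=D$, the loss relative to capacity is at most $\log(D+1)+1$.

In a general network, the single link $i\to i+1$ is replaced by a cut.

\section{Proof of Main Result}\label{sec:proof}

\subsection{Reduction to Theorem~\ref{thm:code}}\label{sec:cuts}

\begin{lemma}\label{lem:det}
If $H$ has rank $r$, $S\succeq0$ and $\tr S\le MP$, then
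\begin{multline*}
\log\det(I+HSH^\dagger)\\
\le\log\det(I+PHH^\dagger)+r\log(1+M/r).
\end{multline*}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:det}.
\end{proof}

Fix an input law in \eqref{eq:cutset} and a cut $\Omega$, and let $S=\EE[X_\Omega X_\Omega^\dagger]$, so that $\tr S\le MP$. Conditioning reduces entropy and the Gaussian law maximizes it, so
\begin{align*}
I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c})
&\le h(\bH_\Omega X_\Omega+Z_{\Omega^c})-h(Z_{\Omega^c})\\
&\le\log\det(I+\bH_\Omega S\bH_\Omega^\dagger).
\end{align*}
Taking $\Omega=\Omega_0^*$, we get
\begin{align*}
\Cbar-d_0^*\log\Big(1+\frac M{d_0^*}\Big)
&\stackrel{(a)}{\le}C_0(\Omega_0^*)\stackrel{(b)}{\le}C_0(\Omega_Q^*)\\
&\stackrel{(c)}{\le}C_Q(\Omega_Q^*)+d_Q^*\log(Q+1)\\
&\stackrel{(d)}{\le}C+\frac NQ+d_Q^*\log(Q+1),
\end{align*}
where
\begin{itemize}
\item[-] $(a)$ is Lemma~\ref{lem:det};
\item[-] $(b)$ holds because $\Omega_0^*$ minimizes $C_0$;
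\item[-] $(c)$ applies $1+x\le(Q+1)\big(1+\frac{x}{Q+1}\big)$ to the $d_Q^*$ nonzero eigenvalues of $P\bH_{\Omega_Q^*}\bH_{\Omega_Q^*}^\dagger$;
\item[-] $(d)$ is Theorem~\ref{thm:code}, with $\log(1+1/Q)\le1/Q$.
\end{itemize}
Together with \eqref{eq:cutset}, this gives Theorem~\ref{thm:main}. It remains to prove Theorem~\ref{thm:code}.

\subsection{The Code}

Fix $0<p<P$ and put
\[
\nu=Q+1,\qquad K_\Omega=\nu I+p\,\bH_\Omega\bH_\Omega^\dagger,
\]
\[
c=\min_\Omega\log\det(K_\Omega/\nu).
\]
If $c=0$, then some $\bH_\Omega$ vanishes and there is nothing to prove. Otherwise fix $0<\epsilon<c/(2N)$ and put
\[
\beta=\Big(\frac{(1+\epsilon)\nu}{Q}\Big)^n>1,\qquad\gamma=e^{-n(c-2N\epsilon)}<1.
\]
We send one of $\lceil e^{nBR}\rceil$ messages in $B$ blocks of length $n$. The number $B$ stays fixed while $n\to\infty$. All the random objects below are drawn independently and revealed to all nodes.

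\emph{Quantization.} For each block and each receive antenna $a$, draw a Poisson process $\Lambda_a$ in $\mathbb{C}^n$ with, on average, one point per ball of radius $\sqrt{nQ}$. A ball of radius $\sqrt{nq}$ then holds $(q/Q)^n$ points on average. The antenna rounds its received block $Y_a$ to the nearest point $\hat Y_a$ of $\Lambda_a$.

\emph{Encoding.} The \emph{state} of the source is the message. The state of any other node is the record of all the points chosen so far at its antennas. We name the points of each process by their rank in distance from the origin, so the possible states form a fixed countable set. For each block, each node $i$ and each possible state, draw an $M_i\times n$ codeword with i.i.d.\ $\CN(0,p)$ entries. In each block, every node sends the codeword of the state it had when the block began.

\emph{Decoding.} A \emph{hypothesis} $u$ assigns a state to every node, and so prescribes an $M\times n$ input $X'$ for the next block. An \emph{extension} of $u$ is formed by appending, at every receive antenna $a$, a point $y\in\Lambda_a$ of that block with
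\begin{equation}\label{eq:ball}
\|y-(\bH X')_a\|^2\le n(1+\epsilon)\nu.
\end{equation}
The list $\Lc_0$ has one hypothesis for each message, with all records empty. The list $\Lc_b$ consists of those extensions of members of $\Lc_{b-1}$ that give the destination its actual state after block $b$. The destination can compute these lists. If $\Lc_B$ is nonempty and all its members name the same message, it outputs that message.

\subsection{Good Blocks}

Fix the transmitted message. By the \emph{past} of a block we mean all processes, codebooks and noises of the earlier blocks. Let $X$ be the true input in the block, and put
\[
W=\hat Y-\bH X,\qquad V_\Omega=\bH_\Omega X_\Omega+W_{\Omega^c}.
\]
Call the block \emph{good} if, for all antennas $a$ and all cuts $\Omega$,
\begin{gather}
\|X_a\|^2\le nP,\qquad\|W_a\|^2\le n(1+\epsilon)\nu,\label{eq:good1}\\
\tr\big(V_\Omega^\dagger K_\Omega^{-1}V_\Omega\big)\ge n(1-\epsilon)k_\Omega.\label{eq:good2}
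\end{gather}
Let $\Gc_b$ be the event that the first $b$ blocks are good.

\begin{lemma}\label{lem:good}
$\PP(\Gc_B)\to1$ as $n\to\infty$.
\end{lemma}
\begin{proof}
This is the weak law of large numbers. See Appendix~\ref{app:good}.
\end{proof}

On $\Gc_B$ the true hypothesis passes \eqref{eq:ball} in every block, by \eqref{eq:good1}, and so belongs to $\Lc_B$. An error can then occur only if $\Lc_B$ also contains a \emph{wrong} hypothesis, meaning one with a wrong message.

\subsection{Counting Wrong Hypotheses}

Let $\Omega(u)$ be the set of nodes to which $u$ assigns a state other than the true one. If $u$ is wrong and belongs to a list, then $\Omega(u)$ is a cut. Records are never erased, so every extension $u'$ of $u$ has $\Omega(u')\supseteq\Omega(u)$. Call $u'$ \emph{steady} if equality holds.

\begin{lemma}\label{lem:step}
Condition on the past of block $b$, and let $u\in\Lc_{b-1}$ be wrong. Let $A(u)$ be its number of extensions. Let $A_0(u)$ be its number of steady extensions if block $b$ is good, and $0$ otherwise. Then
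\[
\EE A(u)=\beta^N,\qquad\EE A_0(u)\le\beta^N\gamma.
\]
\end{lemma}

\begin{proof}
Let $J_a$ be the number of points of $\Lambda_a$ that satisfy \eqref{eq:ball}. Given the codebooks and the noise of the block, the $J_a$ are independent with mean $\beta$. Since $A(u)=\prod_aJ_a$, the first claim follows.

Write $\Omega=\Omega(u)$, and drop the subscript from $k_\Omega$, $K_\Omega$ and $V_\Omega$. Outside $\Omega$ the hypothesis prescribes the true codewords, so
\[
(\hat Y-\bH X')_{\Omega^c}=V-\bH_\Omega X'_\Omega.
\]
A steady extension must append the true point $\hat Y_a$ at each of the $k$ receive antennas outside $\Omega$. Summing \eqref{eq:ball} over these antennas shows that it can exist only if
\begin{equation}\label{eq:close}
\|V-\bH_\Omega X'_\Omega\|^2\le nk(1+\epsilon)\nu.
\end{equation}
Let $\Ec$ be the event that \eqref{eq:close} holds and that \eqref{eq:good2} holds for this cut. Then $A_0(u)\le\one_{\Ec}\prod_{a\text{ in }\Omega}J_a$. The event $\Ec$ depends only on the codebooks, the noise and the processes at antennas outside $\Omega$. Averaging first over the processes at antennas in $\Omega$ gives
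\begin{equation}\label{eq:A0}
\EE A_0(u)\le\beta^{N-k}\,\PP(\Ec).
\end{equation}

Inside $\Omega$ the hypothesis prescribes codewords that were not sent. Hence $X'_\Omega$ has i.i.d.\ $\CN(0,p)$ entries and is independent of $V$. For every fixed $k\times n$ matrix $v$,
\[
\EE\,e^{-\|v-\bH_\Omega X'_\Omega\|^2/\nu}=\det(K/\nu)^{-n}\,e^{-\tr(v^\dagger K^{-1}v)}.
\]
Indeed, after division by $(\pi\nu)^{nk}$, both sides are the density at $v$ of $\bH_\Omega X'_\Omega$ plus an independent matrix of i.i.d.\ $\CN(0,\nu)$ entries. Now condition on a value of $V$ that satisfies \eqref{eq:good2}, and bound the probability of \eqref{eq:close} by Markov's inequality. This yields
\begin{equation}\label{eq:PE}
\PP(\Ec)\le e^{nk(1+\epsilon)}\det(K/\nu)^{-n}e^{-nk(1-\epsilon)}\le\gamma.
\end{equation}
The second claim follows from \eqref{eq:A0}, \eqref{eq:PE} and $\beta>1$.
\end{proof}

Give each wrong hypothesis the weight $\gamma^{|\Omega(u)|}$, and put
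\[
\Phi_b=\one_{\Gc_b}\sum_{u\in\Lc_b\text{ wrong}}\gamma^{|\Omega(u)|}.
\]
A steady extension keeps the weight of its parent, and any other extension has at most $\gamma$ times that weight. Therefore
\[
\Phi_b\le\one_{\Gc_{b-1}}\sum_{u\in\Lc_{b-1}\text{ wrong}}\gamma^{|\Omega(u)|}\big(A_0(u)+\gamma A(u)\big),
\]
and Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:rec}
\EE\Phi_b\le2\beta^N\gamma\;\EE\Phi_{b-1}.
\end{equation}
We have $\Phi_0\le e^{nBR}$, and an error on $\Gc_B$ forces $\Phi_B\ge\gamma^{|\Nc|}$. By Markov's inequality,
\[
\PP(\text{error})\le\PP(\Gc_B^c)+\gamma^{-|\Nc|}e^{nBR}\big(2\beta^N\gamma\big)^B.
\]
The right side tends to $0$ as $n\to\infty$ whenever
\begin{equation}\label{eq:rate}
R<\Big(1-\frac{|\Nc|}{B}\Big)(c-2N\epsilon)-N\log\frac{(1+\epsilon)(Q+1)}{Q}.
\end{equation}

To enforce the power constraint, let an antenna stay silent in any block in which its codeword row has energy above $nP$. By \eqref{eq:good1} this changes nothing on $\Gc_B$, so the error bound still holds. Some realization of the processes and codebooks does at least as well as the average, and gives a deterministic code. Thus every rate satisfying \eqref{eq:rate} is achievable. Letting $B\to\infty$, $\epsilon\to0$ and $p\to P$ proves Theorem~\ref{thm:code}, and with it Theorem~\ref{thm:main}.\hfill\IEEEQED

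\begin{remark}
We discarded the factor $\beta^{-k}$ in \eqref{eq:A0}. To keep it, replace $\gamma$ by $\max_\Omega\beta^{-k_\Omega}e^{2nk_\Omega\epsilon}\det(K_\Omega/\nu)^{-n}$. The same recursion then gives
\[
C\ge\min_\Omega\Big[C_Q(\Omega)-(N-k_\Omega)\log\Big(1+\frac1Q\Big)\Big].
\]
This is exactly the noisy network coding rate for independent Gaussian inputs and Gaussian quantization noise of variance $Q$ at every receive antenna.
\end{remark}

\section{Concluding Remarks}

We have proved the capacity approximation of \cite{KOE} by a single first-moment count. Each term of the gap has a visible source. The term $N/Q$ pays for the number of quantization points in a decoding ball, $d_Q^*\log(Q+1)$ pays for the radius of that ball, and $d_0^*\log(1+M/d_0^*)$ pays for using independent inputs. Cycles need no separate treatment. They are absorbed in the factor $1-|\Nc|/B$ in \eqref{eq:rate}, which accounts for the blocks in which the cut grows.

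The brevity comes from using the additive structure of the channel. The argument does not replace \cite{LKEC} for general discrete memoryless networks, and we have not revisited the applications to layered networks in \cite{KOE}.

\appendices

\section{Proof of Lemma~\ref{lem:det}}\label{app:det}

The original proof quotes this estimate from \cite[Lemma~6.6]{ADT}. We derive it by adding $PI$ to the input covariance, a known device that is used, for example, in \cite[Sec.~2]{Wyd}.

The case $r=0$ is trivial. Put $T=I+PHH^\dagger$ and $F=T^{-1/2}HSH^\dagger T^{-1/2}$. Since $I\preceq T$,
\[
\det(I+HSH^\dagger)\le\det(T+HSH^\dagger)=\det T\,\det(I+F).
\]
The eigenvalues of $H^\dagger T^{-1}H$ have the form $\lambda/(1+P\lambda)$ with $\lambda\ge0$, so they are at most $1/P$. Hence
\[
\tr F=\tr(SH^\dagger T^{-1}H)\le\tr S/P\le M.
\]
Also $F\succeq0$ has rank at most $r$. The arithmetic--geometric mean inequality, applied to the $r$ largest eigenvalues of $I+F$, gives $\det(I+F)\le(1+M/r)^r$.\hfill\IEEEQED

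\section{Proof of Lemma~\ref{lem:good}}\label{app:good}

As $B$ is fixed, it suffices to treat one block. Whatever the past, $X$ has i.i.d.\ $\CN(0,p)$ entries. Write $W=Z+\hat Z$, where $\hat Z=\hat Y-Y$. By translation invariance, given $(X,Z)$ the rows $\hat Z_a$ are independent, and each has the law of the point of $\Lambda_a$ nearest to the origin. This law is unitarily invariant, and
\[
\PP\big(\|\hat Z_a\|^2>nq\big)=\exp\big(-(q/Q)^n\big).
\]
So $\|\hat Z_a\|^2/n\to Q$. This limit and those below are in probability.

The rows of $X$, $Z$ and $\hat Z$ are thus independent and unitarily invariant, and their squared norms divided by $n$ tend to $p$, $1$ and $Q$ respectively. For two distinct rows $\xi$ and $\eta$, invariance gives
\[
\EE\,\frac{|\langle\xi,\eta\rangle|^2}{\|\xi\|^2\|\eta\|^2}=\frac1n,
\]
so $\langle\xi,\eta\rangle/n\to0$. It follows that
\[
\tfrac1nXX^\dagger\to pI,\qquad\tfrac1nWW^\dagger\to\nu I,\qquad\tfrac1nXW^\dagger\to0.
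\]
Since $p<P$, the first two limits show that \eqref{eq:good1} holds with probability tending to $1$. The three limits together give $\frac1nV_\Omega V_\Omega^\dagger\to K_\Omega$, and so $\frac1n\tr(V_\Omega^\dagger K_\Omega^{-1}V_\Omega)\to k_\Omega$. There are finitely many cuts, so \eqref{eq:good2} also holds with probability tending to $1$.\hfill\IEEEQED

\end{document}
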